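\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\G}{\Gamma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Cog}{\mathrm{Cog}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The type bounds the syzygies of monomial curves in six-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G\subseteq\NN$ be a numerical semigroup with at most six generators. We show that all the Betti numbers of its semigroup ring are bounded by a function of the Cohen--Macaulay type alone. For four generators this is a theorem of Bresinsky from 1988. The result extends to monomial fractional ideals, and to arithmetically Cohen--Macaulay monomial curves in $\mathbb P^6$.
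\end{abstract}

\maketitle

\section{Introduction}

Let $\G\subseteq\NN$ be a numerical semigroup with $e$ minimal generators $g_1,\dots,g_e$, and let $\Bbbk$ be a field. The ring $R_\G=\Bbbk\llbracket t^{g_1},\dots,t^{g_e}\rrbracket$ describes the singularity of a monomial curve in $\mathbb A^e$. Its Betti numbers $b_i(R_\G)$ are the ranks in a minimal free resolution over a power series ring in $e$ variables. Two of them are classical invariants: $b_1(R_\G)$ counts the minimal relations of $\G$, and $b_{e-1}(R_\G)$ is the type $\tau(\G)$.

The Betti numbers can be bounded in terms of the multiplicity \cite{Valla} or of the width \cite{Vu,CMS}. Such bounds grow with the generators, and this cannot be avoided, since Bresinsky \cite{Br75b} found curves in $\mathbb A^4$ with arbitrarily many equations. In his examples the type is unbounded too. This suggests asking for a bound that ignores the size of the generators.

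\begin{question}\label{Que}
Fix $e$. Are the Betti numbers of $R_\G$ bounded by a function of $\tau(\G)$?
\end{question}

This is one direction of the uniform boundedness problem of Moscariello and Sammartano \cite[Problem 24]{MS}. For $b_1$ and type one, that is, for symmetric semigroups, it is Bresinsky's problem \cite{Br75a}, \cite[Problem 17]{MS}. No such bound holds for Cohen--Macaulay rings in general, as Gorenstein ideals of codimension three show.

The answer is positive for $e\le 3$ by Herzog \cite{Herzog}. For $e=4$, Bresinsky proved that $b_1\le 9\tau+4$ \cite{Br88}, and Chomicz recently obtained $\tau-11\le b_1\le 4\tau+5$ \cite{Chomicz}. For $e\geq 5$, the closest published result we know of is the bound $b_1\le 13$ for symmetric semigroups with five generators, four of which satisfy $g_i+g_j=g_h+g_k$ \cite{Br79}.

We answer Question \ref{Que} up to embedding dimension six.

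\begin{thm}\label{ThmMain}
There is a function $\phi:\NN\to\NN$ such that $b_i(R_\G)\le\phi(\tau(\G))$ for all $i$, all fields, and all numerical semigroups $\G$ with at most six generators.
\end{thm}

\begin{cor}\label{Cor}
\begin{enumerate}
\item The Betti numbers of Gorenstein monomial curves in $\mathbb A^e$, $e\le 6$, are bounded by an absolute constant.
\item The Betti numbers of arithmetically Cohen--Macaulay monomial curves in $\mathbb P^n$, $n\le 6$, are bounded by a function of their type.
\end{enumerate}
\end{cor}

The proof treats $R_\G$ and its canonical module together, and yields the following more general statement. The notation is explained in Section \ref{SecPrel}.

\begin{thm}\label{ThmModules}
Let $\G=\langle g_1,\dots,g_6\rangle$ be a numerical semigroup, and let $V\ne\emptyset$ be a relative ideal of $\G$. If $\tau(\G),\mu(V),\tau(V)\le T$, then the Betti numbers of $V$ are bounded by a function of $T$.
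\end{thm}

When the type is bounded, a large set of relations contains a long arithmetic progression, say with difference $d$. In Section \ref{SecProg} we show that, for a suitable progression, the generators split into three pairs, each of which represents $d$ with small coefficients. Such a configuration is excluded by a global count. In Section \ref{SecEuler} we attach to it a function on $\ZZ$ whose sum is zero and whose positive part is small, and in Section \ref{SecCorners} we show that the progression makes its negative part large. Section \ref{SecProof} passes from relations to all syzygies.

The argument gives no explicit formula for $\phi$, and we have not been able to extend it to seven generators; see Remark \ref{Rem}.

\section{Preliminaries}\label{SecPrel}

Let $h_1,\dots,h_n$ be positive integers, not necessarily distinct or coprime, and let $H=\langle h_1,\dots,h_n\rangle$. Put $h_I=\sum_{i\in I}h_i$. A \emph{relative ideal} of $H$ is a subset $U\subseteq\ZZ$ that is bounded below and satisfies $U+H\subseteq U$. Its sets of \emph{generators} and \emph{cogenerators} are
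$$
\Gen(U)=\{x\in U: x-h_i\notin U\ \forall i\},\qquad \Cog(U)=\{x\notin U: x+h_i\in U\ \forall i\},
$$
and $\mu(U),\tau(U)$ denote their cardinalities. We have $U=\Gen(U)+H$. If $U\neq\emptyset$ and the $h_i$ are coprime, then also $\ZZ\setminus U=\Cog(U)-H$. The cogenerators of a numerical semigroup are its pseudo-Frobenius numbers.

The \emph{dual} $U^*$ consists of the integers $-x$, where $x\notin U$ and $x$ is congruent to an element of $U$ modulo $\gcd(h_1,\dots,h_n)$. It is a relative ideal, with $\Gen(U^*)=-\Cog(U)$ and $\Cog(U^*)=-\Gen(U)$.

The span $\Bbbk[U]$ of the powers $t^x$, $x\in U$, is a graded module over $\Bbbk[z_1,\dots,z_n]$, where $z_i$ acts as $t^{h_i}$. We denote its Betti numbers by $b_i(U)$. Consider the simplicial complex
$$
\Delta_s=\{I\subseteq\{1,\dots,n\}: s-h_I\in U\}.
$$
The Koszul complex gives $\Tor_i(\Bbbk[U],\Bbbk)_s\cong\widetilde H_{i-1}(\Delta_s;\Bbbk)$, cf. \cite{BH}. In particular, a disconnected $\Delta_s$ contributes to $b_1(U)$ its number of components minus one.

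For a function $f$ on $\ZZ$, let $\nabla_hf(x)=f(x)-f(x-h)$, and let $\one_U$ be the indicator function of $U$. Then $\chi_U=\nabla_{h_1}\cdots\nabla_{h_n}\one_U$ satisfies $\chi_U(s)=\sum_i(-1)^i\dim\Tor_i(\Bbbk[U],\Bbbk)_s$.

We need two facts about $n=3$. The first is an analogue of the bounds given by planar graphs for monomial ideals in three variables \cite[Chapter 3]{MiSt}.

\begin{lemma}\label{LemPlanar}
If $n=3$, then $\tau(U)\le2\mu(U)$, $\mu(U)\le2\tau(U)$, and $\sum_s|\chi_U(s)|\le\sum_ib_i(U)\le6\mu(U)$.
\end{lemma}

\begin{proof}
A complex on three vertices with nonzero reduced homology is $\{\emptyset\}$, or disconnected, or the boundary of a triangle. Hence $b_0=\mu$ and $b_2=\tau$. Since $\nabla_{h_1}\one_U$ has finite support, $\sum_s\chi_U(s)=0$, so $b_1=\mu+\tau$.

A disconnected $\Delta_s$ contributes to $b_1$ at most its number of isolated vertices. Let $i$ be one of them, and let $x$ be the smallest element of $U\cap(s-\NN h_i)$. Then $x$ is a generator, and $s$ is the smallest element of $x+\NN h_i$ lying in $U+h_j$ for some $j\ne i$. So $(x,i)$ determines $s$, and $b_1\le3\mu$. This gives all the claims except $\mu\le2\tau$, which follows by passing to $U^*$.
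\end{proof}

\begin{lemma}\label{LemTriple}
Let $n=3$ and let $N$ be a graded $\Bbbk[H]$-module of finite length. Suppose that $N$ and its graded dual are both generated by at most $m$ elements. Then the Betti numbers of $N$ over $\Bbbk[z_1,z_2,z_3]$ are bounded by a function of $m$.
\end{lemma}

\begin{proof}
Decomposing $N$ by residue classes, we may assume that the $h_i$ are coprime. Let $x_i$ be the degrees of the generators of $N$, and $f_j$ the degrees of a homogeneous basis of its socle. Consider the list of relative ideals $x_i+H$ and $\ZZ\setminus(f_j-H)$. By Lemma \ref{LemPlanar}, each has at most two cogenerators.

Suppose that $x$ and $x-h_l$ lie in exactly the same members of the list. Then $z_l:N_{x-h_l}\to N_x$ is surjective, because $N_x$ is spanned by monomial multiples of the generators. By duality it is also injective.

Hence, if $\Tor(N,\Bbbk)_s\ne0$, then for each $l$ there are a set $I_l\not\ni l$ and a member $U_l$ of the list with $s-h_{I_l}\in U_l$ and $s-h_{I_l}-h_l\notin U_l$. Thus $s$ is a generator of $\bigcap_{l=1}^3(U_l+h_{I_l})$. This intersection has at most $6$ cogenerators, hence at most $12$ generators. So there are at most $12(8m)^3$ such degrees $s$. Each contributes at most $8m$, since $\dim N_x\le m$ for all $x$.
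\end{proof}

\section{An Euler characteristic for three pairs of generators}\label{SecEuler}

This section contains the global count behind the main theorem.

\begin{prop}\label{PropEuler}
Let $\Lambda=\langle y_1,\dots,y_6\rangle$, where the $y_i$ are positive and $y_2-y_1=y_4-y_3=y_6-y_5=d>0$. Let $V\subseteq\ZZ$ be bounded below and contain all large integers. Suppose that $V=G+\Lambda$ and $\ZZ\setminus V=G'-\Lambda$, with $|G|,|G'|\le N$. Put $\chi=\nabla_{y_1}\nabla_{y_3}\nabla_{y_5}\one_V$. Then at most $\kappa N$ integers $x$ satisfy
\begin{equation}\label{EqNeg}
\chi(x+jd)<0\qquad\text{for all } |j|\le40,
\end{equation}
where $\kappa\in\NN$ is an absolute constant.
\end{prop}

\begin{proof}
Put $D=\nabla_{y_1}\nabla_{y_3}\nabla_{y_5}$ and $D'=\nabla_{y_2}\nabla_{y_4}\nabla_{y_6}$. The sets $\Phi=V\setminus(V+d)$ and $\Psi=(V+d)\setminus V$ are finite, and $\nabla_d\one_V=\one_\Phi-\one_\Psi$. Below, $I$ ranges over the subsets of $\{1,3,5\}$.

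First, we claim that
\begin{equation}\label{EqNorm}
\sum_x|D\one_\Phi(x)|\le30N\qquad\text{and}\qquad\sum_x|D'\one_\Psi(x)|\le30N.
\end{equation}
Let $H=\langle y_1,y_3,y_5\rangle$ and $x\in\Phi$. An expression of $x$ in $G+\Lambda$ cannot involve $y_2,y_4,y_6$, since $x-d\notin V$. Neither can an expression of $x-d$ in $G'-\Lambda$, since $x\in V$. It follows that $\Phi=(G+H)\cap(G'+d-H)$.

Restrict to the residue classes modulo $\gcd(y_1,y_3,y_5)$ that meet $G'+d$. There, the complement $W$ of $G'+d-H$ is a relative ideal of $H$ with $\tau(W)\le N$, so $\mu(W)\le2N$. We have $\Phi=W'\setminus W$, where $W'=(G+H)\cup W$ has at most $3N$ generators. Lemma \ref{LemPlanar} now gives the first inequality. The second is proved in the same way, from $\Psi=(G+d+H')\cap(G'-H')$ with $H'=\langle y_2,y_4,y_6\rangle$.

Next, write $D'-D=\nabla_dQ$, wh ere $Q$ is a signed sum of twelve translations by integers $y_I+jd$ with $0\le j\le2$. The function $E=\chi-Q\one_\Psi$ has finite support, and satisfies $|E|\le20$ and
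$$
\nabla_dE=D\one_\Phi-D'\one_\Psi .
$$
The right hand side has zero first moment, since $D$ and $D'$ are products of three differences. The first moment of the left hand side is $-d\sum_xE(x)$. Therefore $\sum_xE(x)=0$.

Call \emph{shallow} the integers $g+\sum u_iy_i$ and $g'-\sum u_iy_i$ with $g\in G$, $g'\in G'$, $u_i\in\NN$ and $\sum u_i<80$. Call $x$ \emph{regular} if, for all $|j|\le40$, we have $\nabla_dE(x+jd)=0$ and no $x-y_I+jd$ is shallow. By \eqref{EqNorm}, only $O(N)$ integers are not regular. We claim that if $x$ is regular, then
\begin{equation}\label{EqReg}
E(x)=\chi(x')\le0\qquad\text{for some } x'=x+jd,\ |j|\le 40.
\end{equation}

An integer that is not shallow lies in an $81$-term arithmetic progression of difference $d$ on which $\one_V$ is constant: exchange $y_{2i-1}$ and $y_{2i}$ in its expression, one summand at a time. So each of the eight functions $j\mapsto\one_V(x-y_I+jd)$ changes value at most once for $|j|\le40$. Hence we can choose $x'=x+jd$ with $|j|\le 37$ such that, for every $I$, the function $\one_V$ is constant on $\{x'-y_I+id:|i|\le3\}$. Then $Q\one_\Psi(x')=0$, and $E(x)=E(x')=\chi(x')$.

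Suppose that $\chi(x')>0$. Then the complex $\{I:x'-y_I\in V\}$ is $\{\emptyset\}$ or the boundary of a triangle. In the first case $x'\in V$ and $x'-y_i\notin V$ for odd $i$, hence for all $i$ by the choice of $x'$. Thus $x'\in G$. In the second case we find in the same way that $x'-y_1-y_3-y_5\in G'$. Both contradict regularity, and \eqref{EqReg} follows.

Thus the positive values of $E$ add up to $O(N)$, and so do the absolute values of the negative ones. By \eqref{EqReg}, a regular $x$ satisfying \eqref{EqNeg} has $E(x)\le-1$. The proposition follows.
\end{proof}

\section{Corners, progressions, and faces}\label{SecProg}

From now on, $\G$, $V$ and $T$ are as in Theorem \ref{ThmModules}, and $\Delta_s$ refers to $V$. Note that $V^*$ satisfies the same hypotheses as $V$.

For $A\subseteq\{1,\dots,6\}$, we call $s$ an \emph{$A$-corner} of $V$ if $\Delta_s$ has a vertex in $A$ and a vertex outside $A$, but no edge joining $A$ to its complement. Two distinct $A$-corners never differ by an element of $\G$, since adding a generator $g_i$ to an $A$-corner creates such an edge.

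\begin{thm}\label{ThmCorners}
If $|A|=2$, then the number of $A$-corners of $V$ is bounded by a function of $T$.
\end{thm}

The proof takes up this section and the next. We set $A=\{1,2\}$, $B=\{3,4\}$, $C=\{5,6\}$, call these sets \emph{blocks}, and write ``corner'' for ``$A$-corner''. We will renumber $3,4,5,6$ when convenient. The letters $a$ and $b$ always denote indices with $a\in A$ and $b\notin A$, and $a'$ is the other element of $A$.

Suppose that Theorem \ref{ThmCorners} fails. Then there is a sequence of pairs $(\G,V)$, indexed by $\nu\in\NN$, in which the number of corners tends to infinity. Fix a non-principal ultrafilter on the index set. Until the end of Section \ref{SecCorners}, all objects depend on $\nu$, and all assertions are meant for the $\nu$ in some set of the ultrafilter. A \emph{constant} does not depend on $\nu$. Signs, supports and bounded integers can thus be treated as constants. A minimal object is one chosen minimal for each $\nu$.

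We write $m\lesssim n$ if $|m|\le M|n|$ for some constant $M$, and $m\ll n$ if $M|m|\le|n|$ for every constant $M$. We always have $n\lesssim m$ or $m\ll n$. For vectors, these symbols and $\le$ are meant entrywise.

For $\rho\in\ZZ^6$, put $\deg\rho=\sum\rho_ig_i$. Write $\rho=\rho^+-\rho^-$ and $|\rho|=\rho^++\rho^-$ as usual, and put $\|\rho\|=\deg|\rho|$. Let $\rho_X$ be the part of $\rho$ supported on $X$, and let $\eps_i$ be the unit vectors.

The \emph{face} $[\rho_1,\dots,\rho_k]$ is the set of vectors $\sigma$ such that $M\sum_i\|\rho_i\|-\|\sigma\|\in\G$ for some constant $M$. A face is closed under addition, and contains $\sigma'$ whenever it contains some $\sigma$ with $\sigma'\lesssim\sigma$. We say that the entry $\sigma_i$ \emph{lies in} a face $\F$ if $\sigma_i\eps_i\in\F$, and that $\F$ \emph{avoids} $i$ if $\eps_i\notin\F$.

A vector $\rho$ is \emph{available} at $x\in V$ if $x-M\|\rho\|\in V$ for every constant $M$. It is \emph{available} at $x\notin V$ if $x+M\|\rho\|\notin V$ for every constant $M$. In either case, every $\sigma\in[\rho]$ is available at $x$, we have $\one_V(x+\deg\sigma)=\one_V(x)$, and $\rho$ is available at $x+\deg\sigma$. The definitions also give the following rule:
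\begin{equation}\label{EqAdjacent}
\text{if $\rho$ is available at $x\in V$ and $\rho'$ at $x-g_i\notin V$, then $[\rho,\rho']$ avoids $i$.}
\end{equation}

\begin{definition}
A \emph{progression} consists of integers $s$ and $d\ne0$ and of ten vectors $r,r',r^{ab}$ of degree $d$, such that:
\begin{itemize}
\item $r$ is supported on $A$, $r'$ is supported outside $A$, and both are available at $s\in V$;
\item $r^{ab}$ is available at $s-g_a-g_b\notin V$, for all $a$ and $b$.
\end{itemize}
It is \emph{split} if $r'$ is supported on $B$, and each $r^{ab}$ with $b\in C$ is supported on $A$ or on $B$.

A set $\Sigma$ of corners is \emph{split} if $\Sigma\subseteq x+\langle g_3,g_4\rangle$ for some $x\in V$, and each set $\Sigma-g_a-g_b$ with $b\in C$ is contained in $f-\langle g_1,g_2\rangle$ or in $f-\langle g_3,g_4\rangle$ for some $f\notin V$.
\end{definition}

The next proof is the classical argument for finding collinear lattice points in a convex set, cf. \cite{Rabinowitz}. It applies because, for bounded $\tau(V)$, non-membership in $V$ is also certified by a factorization.

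\begin{lemma}\label{LemAP}
A set $\Sigma$ of corners of unbounded cardinality yields a progression. If $\Sigma$ is split, then it yields a split progression.
\end{lemma}

\begin{proof}
For each $s\in\Sigma$, write
$$
s=x+\deg u=x'+\deg u',\qquad s-g_a-g_b=f^{ab}-\deg v^{ab},
$$
where $x,x'\in\Gen(V)$, $f^{ab}\in\Cog(V)$, and $u,u',v^{ab}\in\NN^6$, with $u$ supported on $A$ and $u'$ outside $A$. If $\Sigma$ is split, use instead the expressions in the definition for $u'$ and for the $v^{ab}$ with $b\in C$.

Choose an unbounded $M$ with $|\Sigma|>T^{10}(2M)^{60}$. Then two elements $s_0\ne s_1$ of $\Sigma$ have the same $x,x',f^{ab}$, and vectors that are congruent modulo $2M$. Put $s=(s_0+s_1)/2$, $d=(s_1-s_0)/2M$ and
$$
r=(u_1-u_0)/2M,\qquad r'=(u'_1-u'_0)/2M,\qquad r^{ab}=(v^{ab}_0-v^{ab}_1)/2M.
$$
Since $(u_0+u_1)/2\ge M|r|$, the vector $r$ is available at $s$. The same holds for the other vectors at their respective points.
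\end{proof}

Given a progression, call a vector \emph{admissible} if its degree is a constant multiple of $d$. The integers $s+kd$, with $k$ constant, are corners, so $kd\notin\G$ for $k\ne0$. Hence a nonzero admissible vector has entries of both signs.

We say that $\sigma$ is \emph{mixed} on a pair $X=\{i,j\}$ if $\sigma_X=0$ or $\sigma_i\sigma_j<0$. One checks directly that
\begin{equation}\label{EqCompare}
\text{if $\sigma+\sigma'$ and $\sigma-\sigma'$ are mixed on $X$, then}\quad|\sigma_i|<|\sigma'_i|\iff|\sigma_j|<|\sigma'_j|.
\end{equation}
In that case $|\sigma_X|$ and $|\sigma'_X|$ are comparable.

The following lemma will be used throughout, often without mention.

\begin{lemma}\label{LemFace}
Let $\F$ be a face containing a vector of degree $\pm d$, and let $\sigma$ be admissible. If $\sigma^-\in\F$ or $\sigma^+\in\F$, then $\sigma\in\F$. In particular:
\begin{enumerate}[label=(\roman*)]
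\item if all entries of $\sigma$ except $\sigma_i$ lie in $\F$, then $\sigma\in\F$, and so $\sigma_i=0$ if $\F$ avoids $i$;
\item if $\F$ avoids both elements of a pair $X$ and contains the entries of $\sigma$ outside $X$, then $\sigma$ is mixed on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\in\F$ have degree $d$, and let $\deg\sigma=kd$. Then $\|\sigma^+\|=\deg(\sigma^-+k\rho)$, so that $\|\sigma^-\|+|k|\,\|\rho\|-\|\sigma^+\|\in\G$. The same holds with $\sigma^+$ and $\sigma^-$ exchanged.
\end{proof}

By \eqref{EqAdjacent}, every progression has the following properties:
\begin{enumerate}[label=(P\arabic*)]
\item $[r,r^{ab}]$ avoids $b$;
\item if $\eps_b\in[r']$, then $[r',r^{ab}]$ avoids $a$;
\item if $r\in[r^{ab}]$, then $[r,r']$ avoids $b$.
\end{enumerate}
For (P3), note that $r$ is then available at $s-g_b\notin V$.

Call the pair $(a,b)$ \emph{active} if $r\notin[r^{ab}]$. In this case $r^{ab}_A\ll r$. By (P2), if $\eps_b\in[r']$, then $(a,b)$ is active and $r^{ab}_a=0$.

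Our next goal is to find a split progression. We start from a progression with the least number of active pairs. It has one more property:
\begin{enumerate}[label=(P\arabic*),resume]
\item if $(a,b)$ is active, no admissible $\lambda$ of nonzero degree is supported on $A$ and satisfies $\lambda\lesssim r^{ab}$.
\end{enumerate}
Indeed, if $\deg\lambda=kd$, we could replace $r$ by $\lambda$ and multiply $d$ and the other vectors by $k$. This would decrease the number of active pairs.

Put $t^{ab}=r^{ab}$ if $(a,b)$ is active, and $t^{ab}=r'$ otherwise. We call $b$ the \emph{label} of $t^{ab}$. In both cases $t^{ab}_A\ll r$, the vector $t^{ab}$ is not supported on $A$, and $[r,t^{ab}]$ avoids $b$.

\begin{lemma}\label{LemPartition}
After renumbering $3,4,5,6$, the following hold.
\begin{enumerate}
\item The four vectors $t^{ab}$ with label in $B$ have nonzero mixed $C$-parts, whose absolute values are pairwise comparable. If $q$ is one with the smallest $C$-part, then $q_B=0$.
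\item The same holds with $B$ and $C$ exchanged. We denote the resulting vector by $p$.
\item We have $t^{ab}_B\ll p$ for $b\in B$, and $t^{ab}_C\ll q$ for $b\in C$. The face $[r,q]$ avoids $B$, and $[r,p]$ avoids $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The face $[r]$ avoids every $b$. Hence a combination of the $t^{ab}$ with constant coefficients that is nonnegative outside $A$ vanishes outside $A$.

Say that $t^{ab}$ is \emph{dominant} at $i\notin A$ if $t^{ab}_i\ne0$ and the $i$-th entries of all eight vectors are $\lesssim t^{ab}_i$. If no vector were dominant at two indices, a suitable signed sum of the eight would be nonnegative and nonzero outside $A$. So we may assume that some $t^*$ is dominant at $3$ and $4$, and has label $5$. The face $\F=[r,t^*]$ contains $r$, avoids $5$, and contains the entries at $3$ and $4$ of the vectors with label in $B$. We deduce (1) from these three properties.

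Let $\rho$ be a constant combination of the vectors with label in $B$. By Lemma \ref{LemFace},
\begin{equation}\label{EqStar}
\text{if $\rho_5\ne0$, then $\rho_5\rho_6<0$ and the entry $\rho_6$ does not lie in $\F$.}
\end{equation}
Let $t$ and $t'$ have labels $3$ and $4$, and suppose that $t_5=0$. Then $t_4t_6<0$, and $t\in\F$. Since $[r,t']$ avoids $4$, it cannot contain the entry $t_6$. So $t'_6\ll t_6$, and \eqref{EqStar} gives $t'_5=0$. By symmetry $t_6\ll t'_6$, which is absurd.

Thus all four vectors have a nonzero fifth entry. Applying \eqref{EqStar} to them, and to their sums and differences, shows that their $C$-parts are mixed and comparable. The entries of $q_C$ then lie in $[r,t^{ab}]$ for both $b\in B$. One entry of $q_B$ vanishes because of the label, and the other by Lemma \ref{LemFace}(i). This proves (1).

It follows that $q\in[r,t^{ab}]$ for $b\in B$, so $[r,q]$ avoids $B$. For $b\in C$ we have $q\notin[r,t^{ab}]$, whence $t^{ab}_C\ll q$. Now $[r,q]$ has the three properties of $\F$, with $B$ and $C$ exchanged. This gives (2) and the rest of (3).
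\end{proof}

The next lemma allows us to change the difference of a progression.

\begin{lemma}\label{LemTransversal}
Let $X,Y,Z$ be the three blocks in some order. Let $r^X,r^Y,r^Z$ be vectors of degree $d$ supported on them, such that $[r^Y,r^Z]$ avoids $X$ and $[r^X,r^Z]$ avoids $Y$. Let $\rho\ll r^X+r^Y$ have degree $d$, and assume that $[\rho]$ avoids $Z$. Fix positive constants $J$ and $K$. Among the vectors $\sigma$ with
$$
|\sigma|\le|\rho|,\qquad\deg\sigma=kd,\qquad0<|k|\le2K,
$$
choose one with minimal $\sum|\sigma_i|$. Assume that $\sigma_X\ne0$, and put $d'=\deg\sigma_X$. Then $d'\ne0$.

Moreover, let $W\in\{V,V^*\}$, $c\in Z$ and $x\in\ZZ$ be such that $x+id\notin W$ and $x+id+jd'-g_c\notin W$ for all constants $i,j$. Then, for each $|j|\le J$, at most $TJ^2$ of the integers $x_i=x+id+jd'$ with $|i|\le K$ belong to $W$.
\end{lemma}

\begin{proof}
If $d'=0$, then $\sigma_Y$ contradicts the minimality of $\sigma$. If $j=0$ or $\sigma_Y=0$, then no $x_i$ is in $W$. So, changing the sign of $\sigma$ if necessary, assume that $j>0$ and $\sigma_Y\ne0$. By Lemma \ref{LemFace}(ii), there are $\xi\in X$ and $\eta\in Y$ with $\sigma_\xi>0>\sigma_\eta$, and the other entry of $\sigma$ in each of the two blocks has the opposite sign.

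Let $i$ be a constant, and let $u\in\NN^6$ satisfy $x_i-\deg u\in W$. Then
\begin{equation}\label{EqThree}
u_\xi<j|\sigma_\xi|,\qquad u_\eta<j|\sigma_\eta|,\qquad u_c=0.
\end{equation}
Otherwise one of the vectors $u-j\sigma_X$, $u+j\sigma_Y$, $u-\eps_c$ would be nonnegative. This would put $x+id$, $x+(i+jk)d$ or $x_i-g_c$ in $W$.

The other three entries of $u$ are smaller than the corresponding entries of $|r^X|$, $|r^Y|$, $|r^Z|$. Otherwise, adding one of $\pm r^X,\pm r^Y,\pm r^Z$ to $u$ would give a nonnegative vector violating \eqref{EqThree} for $x_{i+1}$ or $x_{i-1}$.

Suppose that more than $TJ^2$ of the $x_i$ with $|i|\le K$ are in $W$. Write each as a generator of $W$ plus some $\deg u$. Two of them have the same generator, and the same values of $\lfloor u_\xi/|\sigma_\xi|\rfloor$ and $\lfloor u_\eta/|\sigma_\eta|\rfloor$. The difference $t$ of their vectors has degree $k'd$ with $0<|k'|\le2K$. It satisfies $|t_\xi|<|\sigma_\xi|$, $|t_\eta|<|\sigma_\eta|$, $t_c=0$ and $t\lesssim r^X+r^Y+r^Z$.

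By Lemma \ref{LemFace}(ii), the vectors $\sigma\pm t$ are mixed on $X$ and on $Y$. So, by \eqref{EqCompare}, all four entries of $|t|$ on $X\cup Y$ are smaller than those of $|\sigma|$. In particular they lie in $[\rho]$, and Lemma \ref{LemFace}(i) gives $t_Z=0$. This contradicts the minimality of $\sigma$.
\end{proof}

\begin{prop}\label{PropSplit}
After renumbering $3,4,5,6$, there exists a split progression.
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{LemPartition}, and let $S=\{b:\eps_b\in[r']\}$. Then $|S|\ge2$. Recall that for $b\in S$ we have $t^{ab}=r^{ab}$ and $t^{ab}_a=0$.

\smallskip
\emph{Step 1: $S$ contains $B$ or $C$.}
Otherwise we may assume that $S=\{3,6\}$. Since $[r,t^{a6}]$ avoids $6$, we have $t^{a6}_3\ll r'_3$. Likewise $t^{a3}_6\ll r'_6$. For this step only, change signs so that $t^{a6}_4>0>t^{a6}_3$ and $t^{a3}_5>0>t^{a3}_6$.

Fix $a$. If $|t^{a6}_{a'}|\le|t^{a3}_{a'}|$, then the negative part of $t^{a6}$ lies in $[r',t^{a3}]$, by Lemma \ref{LemPartition}(3). Otherwise the negative part of $t^{a3}$ lies in $[r',t^{a6}]$. In both cases, (P2) shows that $\F_a=[r',t^{a3},t^{a6}]$ avoids $a$.

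Let $t=t^{a6}$ be the one of $t^{16},t^{26}$ with the smaller $B$-part. All its entries except $t_{a'}$ lie in $\F_{a'}$, so $t_A=0$. In the same way, one of $t^{13},t^{23}$, say $t'$, has $t'_A=0$. Then $t+t'$ has positive entries at $4$ and $5$, and its negative part lies in $[r']$. So $4\in S$, a contradiction.

\smallskip
We may thus assume that $B\subseteq S$. Write $q=r^{ab}$ with $b\in B$. The face $[r^{a'b}]$ contains $q_C$ and avoids $a'$, so $q_A=0$. Hence $q$ is supported on $C$, and $q\in[r^{ab}]$ for all $a$ and all $b\in B$. By (P2), $[r',q]$ avoids $A$.

In the two remaining steps we either find a split progression directly, or find split sets of $2J+1$ corners for every constant $J$. In the latter case the largest size of a split set is unbounded, and Lemma \ref{LemAP} applies. Given $J$, we take a constant $K$ with $2K+1>4(2J+1)TJ^2$.

\smallskip
\emph{Step 2: the case $C\subseteq S$.}
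By symmetry, $p$ is supported on $B$, and $p\in[r^{ab}]$ for $b\in C$. If $p\in[r']$, we obtain a split progression by replacing $r'$ and these $r^{ab}$ with $p$. The case $q\in[r']$ is symmetric. So assume that $r'\ll p+q$.

We apply Lemma \ref{LemTransversal} with $\rho=r'$, $Z=A$, and the vectors $p,q,r$. By symmetry we may assume that $\sigma_B\ne0$, and we take $X=B$. Put $s_{ij}=s+id+jd'$.

The integer $d'$ is the degree of $\sigma_B$, which lies in $[r']$ and in $[p]$. It is also the degree of $kq-\sigma_C\in[q]$. Hence, for constants $i$ and $j$, we have $s_{ij}-g_3\in V$, and $s_{ij}-g_a-g_b\notin V$ for all $a,b$. Now use the second part of the lemma with $W=V^*$, $c=1$ and $x=g_1-s$. It gives an $i$ such that $s_{ij}-g_1\in V$ for all $|j|\le J$.

These $2J+1$ integers $s_{ij}$ are therefore corners. They form a split set, because $\sigma_B$ is available at $s+id$, and at $s+id-g_a-g_b$ for $b\in C$.

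\smallskip
\emph{Step 3: the case $C\not\subseteq S$, say $5\notin S$.}
Then $q\notin[r']$, so $r'_5=0$ and $r'_6\ll q_6$. We first reduce to the case where $r'$ is supported on $B$.

Suppose that $r'_6\ne0$, and let $t=t^{16}=r^{16}$. The vectors $r'\pm t$ are mixed on $B$, because $[r,q]$ avoids $B$. As $[r,t]$ avoids $6$, we cannot have $|r'_B|\le|t_B|$. So $|t_B|\le|r'_B|$. All entries of $t$ except $t_2$ then lie in $[r',r^{23}]$, which avoids $2$, and so $t_2=0$. Now all entries except $t_5$ lie in $[r']$. Hence $t\in[r']$ and $t_5=0$. We replace $r'$ by $t$, keeping the vectors $p$ and $q$.

So let $r'$ be supported on $B$. Suppose that $r'_3\lesssim p_3$ or $r'_4\lesssim p_4$. Then, for $b\in C$, the face $[r^{ab}]$ contains $r'$ if $(a,b)$ is active, and contains $r$ otherwise. Replacing these $r^{ab}$ by $r'$ or $r$ gives a split progression.

Otherwise $p\ll r+r'$, and $p=r^{ab}$ for an active pair. We apply Lemma \ref{LemTransversal} with $\rho=p$, $(X,Y,Z)=(B,A,C)$, and the vectors $r',r,q$. By (P4) we have $\sigma_B\ne0$. Put again $s_{ij}=s+id+jd'$.

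The integer $d'$ is the degree of both $\sigma_B\in[r']$ and $\lambda=kr-\sigma_A\in[r]$. Hence $s_{ij}-g_1$ and $s_{ij}-g_3$ belong to $V$. For $b\in C$, the face $[r^{ab}]$ contains $\sigma_B$ if $(a,b)$ is active, and contains $\lambda$ otherwise. Hence $s_{ij}-g_a-g_b\notin V$ for $b\in C$.

For $b\in B$, use the second part of the lemma with $W=V$, $c=5$ and $x=s-g_a-g_b$. It gives an $i$ such that $s_{ij}-g_a-g_b\notin V$ for all $a$, all $b\in B$ and all $|j|\le J$. These $s_{ij}$ are corners, and they form a split set as in Step 2.
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{ThmThreePairs}
There exist $s\in V$, $d>0$, and vectors $r^A,r^B,r^C$ of degree $d$ supported on $A,B,C$, such that all the integers $s-g_a-g_b$ lie outside $V$ and the following hold.
\begin{enumerate}
\item The face generated by any two of $r^A,r^B,r^C$ avoids the third block.
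\item The vectors $r^A$ and $r^B$ are available at $s$.
\item For $b\in B$, the vector $r^C$ is available at $s-g_a-g_b$. For $b\in C$, one of $r^A,r^B$ is available at $s-g_a-g_b$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a split progression. Changing signs, we may assume that $d>0$. By \eqref{EqCompare}, among the vectors of degree $d$ supported on $A$ there is one, $r^A$, whose absolute value is entrywise smallest. Define $r^B$ likewise. We may take $r=r^A$ and $r'=r^B$. Then (2) and the second part of (3) hold, and $[r,r']$ avoids $C$ by (P1) and (P3).

Let $b\in B$. By (P1) and (P2), $[r,r^{ab}]$ avoids $b$ and $[r',r^{ab}]$ avoids $a$. So $[r^{ab}]$ contains neither $r$ nor $r'$, and the entries of $r^{ab}$ on $A\cup B$ lie in $[r,r']$. By Lemma \ref{LemFace}(ii) and \eqref{EqCompare}, the $C$-parts of these four vectors are comparable.

Let $r^C=r^{ab}$ be one with the smallest $C$-part, and let $b'$ be the other element of $B$. Its entries at $a$ and $b$ vanish. Lemma \ref{LemFace}(i), applied to $[r,r^{ab'}]$ and to $[r',r^{a'b}]$, shows that its entries at $b'$ and $a'$ vanish too. Thus $r^C$ is supported on $C$ and lies in all four faces $[r^{ab}]$, $b\in B$. This gives the rest of (1) and (3).
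\end{proof}

\section{Estimating the number of corners}\label{SecCorners}

We keep the notation of Theorem \ref{ThmThreePairs}. After exchanging indices within blocks, we may write
$$
r^A=n_2\eps_2-n_1\eps_1,\qquad r^B=n_4\eps_4-n_3\eps_3,\qquad r^C=n_6\eps_6-n_5\eps_5,
$$
with all $n_i>0$. Put $n=(n_1,\dots,n_6)$. The following proposition is the only place where the type of $\G$ is used.

\begin{prop}\label{PropRigid}
If $\rho$ is admissible and $|\rho|\le n$, then $|\deg\rho|\le3d$.
\end{prop}

\begin{proof}
We begin with three consequences of Theorem \ref{ThmThreePairs}(1). Let $\sigma$ be admissible with $\sigma\ge-Mn$, where $M$ is a constant. By Lemma \ref{LemFace}, no block part of such a vector is nonnegative and nonzero.
\begin{enumerate}[label=(\alph*)]
\item We have $|\sigma|\le Mn$, and $\sigma$ is mixed on every block. Indeed, if, say, $\sigma_1>Mn_1$, then $\sigma+Mr^A$ has a nonnegative nonzero $A$-part. Mixedness follows from Lemma \ref{LemFace}(ii).
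\item For each block $Y$, adding to $\sigma$ at most $M$ copies of $\pm r^Y$ makes $|\sigma_Y|\le n_Y$. This follows from (a) and \eqref{EqCompare}.
\item Put $h_Y(\sigma)=\sum_{i\in Y}\sigma_i/n_i$. Then $h_Y(\sigma)<1$. Indeed, $h_Y(r^Y)=0$, so we may assume that one entry $\sigma_i$ with $i\in Y$ lies in $[0,n_i)$. The other is then at most $0$.
\end{enumerate}

For each pseudo-Frobenius number $f$ of $\G$ that is the degree of some vector $\lesssim n$, fix such a vector $w^f$. There are at most $T$ of them, so we can choose a constant $m\in\NN$ larger than all the numbers $h_Y(w^f)+1$. We claim that, if $c\in\NN^6$ satisfies $c\lesssim n$ and $h_Y(c)\ge m$ for some $Y$, then
\begin{equation}\label{EqInterval}
\deg c+kd\in\G\ \Longrightarrow\ \deg c+jd\in\G\qquad\text{for all constants }0\le j\le k.
\end{equation}
Suppose that $x=\deg c+jd\notin\G$. Write $x+\deg v=f$, with $v\in\NN^6$ and $f$ a pseudo-Frobenius number. For odd $i$ we have $x+jn_ig_i\in\G$, and for even $i$ we have $x+(k-j)n_ig_i\in\G$. Hence $v\le kn$. So $f$ is the degree of $w=c+v+jr^Y\lesssim n$, and $h_Y(w-w^f)>1$. This contradicts (c).

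Fix a block $X$ and an index $\xi\in X$, and let $Y$ be another block. Let $\mathcal S$ be the set of vectors $\sigma$ with $|\sigma|\le n$ and $\deg\sigma=kd$ for some integer $|k|\le2m+6$. We claim that
\begin{equation}\label{EqDecomp}
\begin{gathered}
\text{if $\rho$ is admissible and $|\rho|\le n$, then $\rho_X$ is a sum}\\
\text{of vectors $\sigma_X$ with $\sigma\in\mathcal S$ and $|\sigma_X|\le|\rho_X|$.}
\end{gathered}
\end{equation}
Let $\deg\rho=kd$. We may assume that $k\ge2m+7$, and argue by induction on $k$. Apply \eqref{EqInterval} to $c=\rho^-+m|r^Y|$ and $j=\lfloor k/2\rfloor$. We obtain $u\in\NN^6$ such that $\sigma=u-c$ has degree $jd$. Put $\sigma'=\rho-\sigma$.

By (a), we have $|\sigma|\le(m+1)n$ and $|\sigma'|\le(m+2)n$, and both vectors are mixed on every block. Outside $Y$ we have $\sigma\ge-\rho^-$ and $\sigma'\le\rho^+$. Together with mixedness, this forces $|\sigma|+|\sigma'|=|\rho|$ outside $Y$. Now reduce $\sigma$ and $\sigma'$ modulo $r^Y$ as in (b). The resulting vectors are bounded by $n$, and their degrees have absolute value at most $(\lceil k/2\rceil+m+2)d<kd$. So \eqref{EqDecomp} follows by induction.

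Choose $\alpha\in\mathcal S$ with minimal $\alpha_\xi>0$. It exists because $\pm r^X\in\mathcal S$. We show that $\sigma_X\in\ZZ\alpha_X$ for all $\sigma\in\mathcal S$. If not, choose a counterexample $\sigma$ with minimal $\sigma_\xi>0$. The vector $\sigma-\alpha$ has $\xi$-th entry in $[0,\sigma_\xi)$, so its $X$-part is bounded by $n_X$, by \eqref{EqCompare}. After reducing it in the other two blocks as in (b), we may apply \eqref{EqDecomp}. By the minimality of $\sigma$ we get $(\sigma-\alpha)_X\in\ZZ\alpha_X$, a contradiction.

By \eqref{EqDecomp}, both $\rho_X$ and $r^X$ are therefore multiples of $\alpha_X$. So $\rho_X=\lambda_Xr^X$ for a rational number $\lambda_X$ with $|\lambda_X|\le1$. This holds for each block, and $\deg\rho=(\lambda_A+\lambda_B+\lambda_C)d$.
\end{proof}

We are now ready to bound the number of corners.

\begin{proof}[Proof of Theorem \ref{ThmCorners}]
Let $O=\{\sum e_ig_i:0\le e_i<n_i\}\subseteq\G$, and put $y_i=2n_ig_i$. Proposition \ref{PropEuler} applies to these $y_i$, with $2d$ in place of $d$ and $N=64T|O|$. Let $\chi$ be the function defined there. We claim that $\chi(x)<0$ whenever $x=s+o+jd$, with $o=\sum e_ig_i\in O$ and $j$ a constant.

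By Theorem \ref{ThmThreePairs}(2), both $x-y_1$ and $x-y_3$ belong to $V$. Next, we have $y_1+d=n_1g_1+n_2g_2$, so
$$
y_1+d-g_1-e_1g_1-e_2g_2\in\G,
$$
and similarly in the other two blocks. Since $M\|r^C\|-e_5g_5-e_6g_6-(j+2)d\in\G$ for a large constant $M$, we obtain
$$
(s-g_1-g_3+M\|r^C\|)-(x-y_1-y_3)\in\G.
$$
By Theorem \ref{ThmThreePairs}(3), this shows that $x-y_1-y_3\notin V$. The same computation at $s-g_1-g_5$ gives $x-y_3-y_5\notin V$ if $r^A$ is available there, and $x-y_1-y_5\notin V$ if $r^B$ is. Hence the complex $\{I\subseteq\{1,3,5\}:x-y_I\in V\}$ is disconnected, and $\chi(x)<0$.

By Proposition \ref{PropEuler}, we get $|O+\{0,\dots,J\}d|\le64\kappa T|O|$ for every constant $J$. So the translates $O+4id$ with $0\le i\le64\kappa T$ are not pairwise disjoint. Two that meet give an admissible vector $\rho$ with $|\rho|\le n$ and $\deg\rho\ge4d$. This contradicts Proposition \ref{PropRigid}.
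\end{proof}

\section{Proof of the main theorem}\label{SecProof}

We return to a single pair $(\G,V)$. In this section, ``bounded'' means bounded by a function of $T$. For a nonempty proper subset $A$ of $\{1,\dots,6\}$, consider the following relative ideals of $\langle g_a:a\in A\rangle$:
$$
U_A=\Gen(V)+\langle g_a:a\in A\rangle,\qquad I_A=U_A\cap\bigcup_{b\notin A}(V+g_b).
$$
Thus $\Bbbk[V]/(z_b:b\notin A)\Bbbk[V]\cong\Bbbk[U_A]/\Bbbk[I_A]$.

\begin{lemma}\label{LemIA}
Every $A$-corner is a generator of $I_A$. Every generator of $I_A$ is an $A'$-corner for some $A'\subseteq A$.
\end{lemma}

\begin{proof}
The first claim follows from the definitions. Let $s\in\Gen(I_A)$, and put $A'=\{a\in A:s-g_a\in U_A\}$. This set is nonempty, since $s\in U_A\setminus\Gen(V)$, and $\Delta_s$ has a vertex outside $A$. Let $a\in A'$. Then $s-g_a\in U_A\setminus I_A$. So, if $s-g_a-g_c\in V$, then $c\in A$ and $s-g_a-g_c\in U_A$, whence $c\in A'$.
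\end{proof}

\begin{prop}\label{PropIA}
If $|A|\le3$, then $\mu(I_A)$ is bounded.
\end{prop}

\begin{proof}
If $|A|=1$, then $\mu(I_A)\le\mu(U_A)\le T$. The case $|A|=2$ follows from Lemma \ref{LemIA} and Theorem \ref{ThmCorners}. Let $A=\{1,2,3\}$, and let $B=\{4,5,6\}$. By Lemma \ref{LemPlanar}, it suffices to bound $\tau(I_A)$.

Call a generator $s$ of $I_A$ \emph{full} if $s-g_b\in V$ for all $b\in B$. A generator that is not full is an $A'$-corner for a set with $|A'|\le2$: by Lemma \ref{LemIA}, we may take for $A'$ either a proper subset of $A$, or the set of vertices of $\Delta_s$ in $B$. So these generators span a relative ideal $J\subseteq I_A$ with bounded $\mu(J)$.

Let $x$ be a cogenerator of $I_A$. We distinguish three cases.

If $x\notin U_A$, then $x$ is a cogenerator of $U_A$. There are at most $2T$ of these.

Suppose that two of the integers $x+g_a$ lie in $J$, say $x+g_1$ and $x+g_2$. Then the largest element of $x+\NN g_3$ outside $J$ is a cogenerator of $J$. Distinct cogenerators of $I_A$ do not differ by a multiple of $g_3$. So there are at most $3\tau(J)\le6\mu(J)$ cogenerators in this case.

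In the remaining case, $x\in U_A\setminus I_A$, and at least two of the $x+g_a$ lie above full generators. Hence there is $b\in B$ with $x+g_a-g_b\in V$ for all $a\in A$. Put $x'=g_b-x$ and $A'=B\setminus\{b\}$. Then
\begin{itemize}
\item $x'\in V^*$;
\item $x'-g_c\notin V^*$ for all $c\notin A'$;
\item $x'+g_c-g_b\in V^*$ for all $c\in A'$.
\end{itemize}
So $x'$ is a cogenerator of the ideal $I_{A'}$ attached to $V^*$. That ideal has boundedly many generators, since $|A'|=2$. By Lemma \ref{LemPlanar}, applied with a repeated generator, it has boundedly many cogenerators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmModules}]
If $\Delta_s$ is disconnected, then $s$ is an $A$-corner for some $A$ with $|A|\le3$. So $b_1(V)$ is bounded, by Lemma \ref{LemIA} and Proposition \ref{PropIA}.

Let $H_i(V)$ be the Koszul homology of $\Bbbk[V]$ with respect to $z_4,z_5,z_6$. These are $\Bbbk[\G]$-modules of finite length, and they vanish for $i>2$. We take their Betti numbers over $P=\Bbbk[z_1,z_2,z_3]$. The spectral sequence
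$$
\Tor_j^P(H_i(V),\Bbbk)\Longrightarrow\Tor^{\Bbbk[z_1,\dots,z_6]}_{i+j}(\Bbbk[V],\Bbbk)
$$
shows that it suffices to bound these Betti numbers.

The Koszul complex on $\Bbbk[\ZZ]$ is exact, and $\Bbbk[\ZZ]/\Bbbk[V]$ is the graded dual of $\Bbbk[V^*]$. Hence $H_i(V)$ is the graded dual of $H_{2-i}(V^*)$, up to a shift.

We have $H_0(V)=\Bbbk[U_A]/\Bbbk[I_A]$ with $A=\{1,2,3\}$. Its Betti numbers are bounded, by Proposition \ref{PropIA} and Lemma \ref{LemPlanar}. By duality, so are those of $H_2(V)$. Finally, the spectral sequence gives
$$
b_0(H_1(V))\le b_1(V)+b_2(H_0(V)),
$$
and the same holds for $V^*$. Thus $H_1(V)$ and its dual have boundedly many generators, and Lemma \ref{LemTriple} bounds its Betti numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Repeat generators of $\G$ until there are six. This tensors the minimal resolution with a Koszul complex, so it does not decrease the Betti numbers. Now apply Theorem \ref{ThmModules} to $V=\G$.
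\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Part (1) is the case of type one. For (2), let $0=c_0<c_1<\dots<c_n=D$ be coprime integers, and suppose that $R=\Bbbk[u^{D-c_i}v^{c_i}:0\le i\le n]$ is Cohen--Macaulay. Then $R$ is free of rank $D$ over $\Bbbk[u^D,v^D]$. Let $\G=\langle D+c_i:0\le i<n\rangle$.

Setting $u=t$ and $v=t^2$ gives a surjection $R/(v^D-u^{2D})\to\Bbbk[\G]$. Both sides are free of rank $D$ over $\Bbbk[t^D]$, so it is an isomorphism. Hence $R/(u^D,v^D)\cong\Bbbk[\G]/(t^D)$, and $R$ has the same Betti numbers as $R_\G$. Since $\G$ has $n\le6$ generators, Theorem \ref{ThmMain} applies.
\end{proof}

\begin{remark}\label{Rem}
Our method depends on the number six in two essential ways. First, Lemma \ref{LemPartition} concerns vectors with only four entries outside $A$. Second, Proposition \ref{PropEuler} requires $V$ to have few generators over the three pairs. In the presence of a seventh generator, the number $N$ there has to account for its multiples, and the resulting inequality no longer bounds the length of a progression. With four pairs, the sign in \eqref{EqReg} is lost as well, since complexes on four vertices have more kinds of homology. We also do not address the reverse direction of \cite[Problem 24]{MS}, namely, whether the number of relations bounds the type.
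\end{remark}

\end{document}
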